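\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pa}{\mathscr P}
\newcommand{\X}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\G}{\mathcal G}
\title{\textbf{The Topological Classes of Cherry Maps\\ are Smooth Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martens and Palmisano proved that the $C^{4+\epsilon}$ Cherry maps with Fibonacci rotation number and critical exponent $1<\ell<2$ form a $C^1$ manifold. We treat every irrational rotation number and every $\ell>1$. For $r\ge3$, the class in the space of $C^r$ maps is a codimension one manifold of regularity $C^s$ for all $s<r$. The threshold $r$ is sharp. For $\ell>2$ the proof uses an energy on vector fields which is decreased by the inverse branches of a power map with real exponent.
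\end{abstract}

\section{Introduction}

Circle maps with a flat interval, or Cherry maps, are classified topologically by their rotation number when this number is irrational, see \cite{GJSTV}. We ask how regularly such a class sits in the space of systems. For analytic systems, questions of this kind are usually answered by applying the stable manifold theorem to renormalization. In finite smoothness renormalization loses derivatives and other arguments are needed.

Manifolds of class $C^1$ have been constructed for smooth unimodal maps, \cite{Da,dFdMP}, and for the irrational Arnold tongues of multicritical circle maps, \cite{GY}. For Cherry maps the only result we know is due to Martens and Palmisano, \cite{MP}. By means of an invariant manifold theorem for non-differentiable operators, they show that the $C^{4+\epsilon}$ maps with Fibonacci rotation number and critical exponent $1<\ell<2$ form a $C^1$ manifold of codimension one. Their proof relies on the degeneration of the geometry, which does not occur for $\ell>2$.

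We remove the restrictions on the rotation number and on the exponent, and we raise the regularity. The precise statement is Theorem \ref{manifold}.

\paragraph{Theorem A.} Let $\ell>1$ and $r\ge3$. The $C^r$ Cherry maps with critical exponent $\ell$ and any given irrational rotation number form a codimension one manifold, which is $C^s$ for every $s<r$.

\bigskip
This holds in the space $\mathscr L^r$ of \cite{MP} and in the space $\mathscr N^r$ of normal forms, both described in Section \ref{maps}. In particular the Fibonacci class of \cite{MP} is $C^4$, and in a $C^\infty$ family each class is locally the zero set of a $C^\infty$ function. No arithmetic condition is involved. The next result is proved in Subsection \ref{sharp}.

\paragraph{Theorem B.} For every $\ell>1$, $r\ge3$ and irrational rotation number, the class in $\mathscr N^r$ is not a $C^s$ manifold for any $s>r$.

\bigskip
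The endpoint $s=r$ is not decided here, and we do not treat $r<3$. On the way we show that $C^3$ Cherry maps with $\ell>2$ have bounded geometry for all irrational rotation numbers, see Proposition \ref{scaling}. This was known for bounded type, \cite{GJSTV}, and for $\ell\ge3$, \cite{P}.

The method has two parts. First, the class is approximated by hypersurfaces on which the critical orbit is periodic. Their derivatives of all orders obey one linear equation, and it suffices to solve it with an arbitrarily small power loss. A smoothing argument, in the tradition of \cite{Z}, then gives Theorem A.

The second part is this linear estimate. For $\ell\le2$ the equation is almost triangular. For $\ell>2$ we use the $H^{3/2}$ norm of vector fields, which is the Weil--Petersson norm, see \cite{NV}. In the holomorphic setting one controls such equations by pulling back quasiconformal vector fields, following Thurston, see \cite{LSvS,Sm}. The $H^{3/2}$ norm requires no holomorphic extension and so applies to real exponents.

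Our real bounds are uniform versions of those in \cite{GJSTV} and rest on the cross-ratio inequality of \cite{Sw}. The recursion for the scalings also originates in \cite{GJSTV}. Lemma \ref{cascade} is a variant of Yoccoz's lemma, see \cite{dFdM}. Proofs of these are included.

\paragraph{Standing notation.} $C$ and $c$ are positive constants which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. For a point of the circle, $|x|$ is its distance to $0$. For an interval, $|I|$ is its length and $h(I)=|I|/\dist(I,0)$. We write $S$ for the Schwarzian derivative and $\phi_*\alpha=(\phi'\alpha)\circ\phi^{-1}$ for the image of a vector field. Non-integer smoothness is meant in the H\"older sense.

\section{Cherry maps}\label{maps}
This section introduces the spaces of maps, the periodic approximations and their dynamical partitions. We fix $\ell>1$ and $r\ge3$.

\subsection{The class of functions}
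\begin{defin}
A $C^r$ Cherry map is a continuous degree one circle map $f$ which is constant on an interval $[z_-,z_+]$ and is $C^r$ with $f'>0$ elsewhere. On the outer side of $z_\pm$ it has the form
$$f(x)=f(z_\pm)\pm\psi_\pm\big(\phi_\pm(x)^\ell\big),$$
where $\phi_\pm,\psi_\pm$ are local $C^r$ diffeomorphisms with $\phi_\pm(z_\pm)=\psi_\pm(0)=0$. A family with parameter in a Banach space is $C^r$ if these data are jointly $C^r$ on affine slices spanned by finitely many unit vectors, with locally uniform bounds in each dimension.
\end{defin}

We work with inverses. Let $\varphi_\ell(y)=y^{1/\ell}/(y^{1/\ell}+(1-y)^{1/\ell})$. For $(t,\chi)$ in $\mathscr N^r=\R\times\mathrm{Diff}^r([0,1])$ put
$$g_{t,\chi}(y)=t+\tfrac12\varphi_\ell(\chi(y))\quad(0<y<1),\qquad g_{t,\chi}(y+1)=g_{t,\chi}(y)+1 .$$
This increasing map has jumps of size $1/2$ at the integers. Its inverse is a Cherry map with the opposite rotation number. We call $g_{t,\chi}$ a \emph{normal form}.

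The space $\mathscr L^r$ of \cite{MP} has coordinates $x_1<0<x_3<x_4<1$, $x_2,\varsigma\in(0,1)$ and $\varphi,\varphi^\pm\in\mathrm{Diff}^r([0,1])$. They represent the map of the circle $[x_1,1]/(x_1\sim1)$ given by
$$f(x)=\begin{cases}(1-x_2)\,\mathsf q\circ\varphi(1-x/x_1)+x_2&\text{on }[x_1,0),\\ x_1\,\varphi^-(1-x/x_3)^\ell&\text{on }[0,x_3],\\ 0&\text{on }(x_3,x_4),\\ x_2\,\varphi^+\big((x-x_4)/(1-x_4)\big)^\ell&\text{on }[x_4,1],\end{cases}$$
where $\mathsf q(x)=(((1-\varsigma)x+\varsigma)^\ell-\varsigma^\ell)/(1-\varsigma^\ell)$. These maps may have breaks at $0$ and $x_1$.

\begin{lem}\label{normal}
Every $C^r$ family of Cherry maps, and also $\mathscr L^r$, is locally conjugate by uniformly bi-Lipschitz maps to the inverses of a $C^r$ family of normal forms.
\end{lem}
\begin{proof}
For $\mathscr L^r$, first conjugate by a homeomorphism which is the identity outside small right neighborhoods of $x_1$ and $0$, and polynomial immediately to the right of these points. Choose the polynomials, first at $x_1$ and then at $0$, so that the one-sided jets of order $[r]$ of the new map agree. Their coefficients depend smoothly on $x_i$, $\varsigma$ and the endpoint jets of $\varphi,\varphi^\pm$, hence smoothly on $f$. After rescaling the circle we have a $C^r$ family of Cherry maps.

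Let $M(u)=u/(1+u)$, so that $\varphi_\ell(y)=M(M^{-1}(y)^{1/\ell})$ and $\varphi_\ell(1-y)=1-\varphi_\ell(y)$. Choose a $C^r$ coordinate in which the critical value is $0$, the flat interval is $[t-\frac12,t]$, and the distance to $z_\pm$ on the outer side is $\frac12M\circ\phi_\pm$. Then $f(x)=\chi^{-1}\circ\varphi_\ell^{-1}(2(x-t))$ defines a $C^r$ diffeomorphism $\chi$.
\end{proof}

\subsection{Rotation number}
Fix an irrational $\rho\in(0,1)$, with convergents $p_n/q_n$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. The rotation number $\rho(g_{t,\chi})$ is continuous and non-decreasing in $t$, and strictly increasing at irrational values. Let $T(\chi)$ be the unique $t$ for which it equals $\rho$. The class in $\mathscr N^r$ is the graph of $T$.

The \emph{gaps} of $g$ are $G_1=(g(0^-),g(0^+))$ and $G_{i+1}=g(G_i)$.

\begin{lem}\label{monotone}
\begin{enumerate}
\item $T$ is non-increasing, and $|T(\chi)-T(\tilde\chi)|\le\|\chi-\tilde\chi\|_\infty/\min\chi'$.
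\item Let $\rho(g)=\rho$ and let the interval $J$ contain two gaps of $g$. Let $\tilde g\ge g$ be a degree one map with difference quotients at least $c_0>0$ and $\tilde g\ge g+\epsilon$ on $J$. Then $\rho(\tilde g-c\epsilon)\ge\rho$, where $c$ depends only on $g$, $J$, $c_0$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\epsilon$ is the right side in point 1, then $g_{t,\chi}(y-\epsilon)\le g_{t,\tilde\chi}(y)\le g_{t,\chi}(y+\epsilon)$. The outer maps are conjugate to $g_{t\mp\epsilon,\chi}$.

For point 2, take an orbit $x_j$ of $g$ which starts in $J$ and avoids $0$. It visits $J$ at bounded time intervals. Let $x_j+\epsilon_j$ be the orbit of $x_0$ under $\tilde g-c\epsilon$. As long as $\epsilon_j\ge0$ we have $\epsilon_{j+1}\ge c_0\epsilon_j+\epsilon1_J(x_j)-c\epsilon$. For small $c$ this keeps $\epsilon_j\ge0$ for all $j$.
\end{proof}

\subsection{Renormalization}
Put $R_n=g^{q_n}(0^-)-p_n$ for even $n$ and $R_n=p_n-g^{q_n}(0^+)$ for odd $n$. Let $T_N(\chi)$ be the value of $t$ for which $R_{N+1}=0$. For the inverse map, this says that the critical value reaches a given endpoint of the flat interval after $q_{N+1}-1$ steps. The two points move continuously and in opposite directions with $t$. So $T_N$ is well defined, and it is smooth in smooth families by the implicit function theorem.

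Fix $\chi_0\in\mathrm{Diff}^3([0,1])$, a bound for the $C^3$ norm and a positive lower bound for the derivative. Call $\chi$ \emph{admissible} if it obeys these bounds and is uniformly close enough to $\chi_0$. In Sections \ref{asym}--\ref{energy},
$$g=g_{T_N(\chi),\chi},\qquad\chi\text{ admissible},\qquad N\text{ large},\qquad q=q_{N+1}.$$
Constants do not depend on $\chi$ or $N$. As $\chi\to\chi_0$ and $N\to\infty$ we have $T_N(\chi)\to T(\chi_0)$. Hence any fixed number of initial levels can be absorbed in the constants.

For $n\le N+1$, the partition $\Pa_n$ consists of the gaps $G_i$ with $i\le q_n+q_{n-1}$ and the \emph{bridges} between them. We call its elements \emph{atoms}. By the combinatorics of rotations there are two chains of bridges, each mapped forward by $g$:
\begin{itemize}
\item[-] the long bridges $A_i^n$, between $G_i$ and $G_{i+q_{n-1}}$, for $1\le i\le q_n$;
\item[-] the short bridges $B^n_i=A^{n+1}_i$, between $G_i$ and $G_{i+q_n}$, for $1\le i\le q_{n-1}$.
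\end{itemize}
The last ones are denoted $A^n$ and $B^n$. We have $0\in A^n$ and $R_n=\dist(0,G_{q_n})$. The short bridges of level $N+1$ are points and are disregarded.

Let $n\le N$ and let $I_n$ be the interval between $0$ and $G_{q_{n-1}}$, so that $g(I_n)=A_1^n$. The \emph{renormalized branch} $F=F_n$ is $g^{q_n}:I_n\to A^n$, written in the linear coordinate in which $I_n=[0,1]$. Put
$$\tau=\tau_n=\frac{R_n}{R_{n-1}},\qquad\kappa=\kappa_n=\frac{|A^n|}{R_{n-1}},\qquad\beta=\beta_n=\frac{|B^n|}{R_{n-1}},\qquad m_n=2+|\log\tau_n| .$$
Then $F$ maps $[0,1]$ onto $[-\tau,\kappa-\tau]$, and $F(x)<x$. With $a=a_{n+1}$, define for $0\le j\le a$
$$x_j=F^j(1),\qquad B_j=F^j(B^n),\qquad D_j=[F(x_j),x_j]=\Gamma_j\cup B_j,$$
where $B^n=[1-\beta,1]$ and $\Gamma_j=G_{q_{n-1}+(j+1)q_n}$. Observe that $x_a=\tau_n\tau_{n+1}$ and $B_a=A^{n+1}$. The atoms of $\Pa_{n+1}$ in $A^n$ are the $B_j,\Gamma_j$ with $1\le j\le a$, together with $B^{n+1}=F([0,x_a])$. The other long bridges are subdivided by pulling these back.

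\section{The asymptotics of renormalization}\label{asym}
Here we obtain geometric bounds which do not depend on the partial quotients.

\subsection{A priori bounds}
The normal form gives
\begin{equation}\label{g}
g'\asymp|x|^{1/\ell-1},\qquad|x||g''|+|x|^2|g'''|\le Cg',\qquad Sg\ge c|x|^{-2}-C .
\end{equation}
Let $I\subset J$ and let $J^\pm$ be the components of $J\setminus I$. We say that $I$ has \emph{space} $\eta$ in $J$ if $|J^\pm|\ge\eta|I|$. The cross-ratio of the pair is $|I||J|/(|J^-||J^+|)$. The hyperbolic density of $J=(u,v)$ is $1/(x-u)+1/(v-x)$. Images of intervals are understood as convex hulls.

\begin{lem}\label{distortion}
\begin{enumerate}
\item If $0\notin\operatorname{int}J$, then $g$ multiplies the cross-ratio by at most $e^{C|J|}$. It multiplies the hyperbolic length of a vector at $x$ by at most $e^{C\dist(x,\partial J)}$.
\item Suppose that $I$ has space $\eta$ in $J$, that the $g^j(J)$, $j<k$, cover each point at most $m$ times, and that $0\notin\operatorname{int}g^j(I)$ for $j<k$. Then $g^k(I)$ has space $c(\eta,m)$ in $g^k(J)$.
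\item If moreover $0\notin\operatorname{int}g^j(J)$ for $j<k$, then $g^k|I$, affinely rescaled, has bounded distortion and bounded $C^3$ norm.
\end{enumerate}
\end{lem}
\begin{proof}
Point 1 holds because $S\varphi_\ell>0$ and $\chi$ is $C^2$. In point 2 there are at most $m$ steps with $0\in\operatorname{int}g^j(J)$. At these steps use that $|x|^{1/\ell-1}dx$ is a doubling measure and that a jump only enlarges $J^\pm$.

In point 3, bounded distortion is the Koebe principle: a diffeomorphism which increases the cross-ratios in $J$ by at most a bounded factor has bounded distortion on intervals with definite space, see \cite[Ch.~IV]{dMvS}. By (\ref{g}) and the chain rule, the rescaled Schwarzian lies between $c\Sigma-C$ and $C\Sigma$, where $\Sigma=\sum_{j<k}h(g^jI)^2$. The function $(Dg^k)^{-1/2}$ is a positive solution of $y''=-\frac12S(g^k)y$. Sturm comparison gives $\Sigma\le C$, and the same equation gives the $C^3$ bound.
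\end{proof}

\begin{prop}\label{gaps}
Every bridge has space $c$ in its union with the two adjacent gaps.
\end{prop}
\begin{proof}
Let $(*_n)$ be the statement $|G_{q_n}|\ge cR_n$. If it holds, then $A_1^{n+1}$ has definite space between $G_1$ and $g(G_{q_n})$. By Lemma \ref{distortion} the proposition then holds for all $A^{n+1}_i$, and in particular $(*_{n+1})$ holds with a smaller constant. It therefore suffices to show that, for each $n<N$, one of $(*_n)$ and $(*_{n+1})$ holds with a uniform constant.

Take the shortest long bridge of level $n$, and let $J$ extend over the next two bridges on each side. Two short bridges are never neighbors, so the space is at least $1$. The interval $J$ lies between a point and its image under $g^{Cq_{n-1}}$, so its first $3q_n$ images have bounded multiplicity. By Lemma \ref{distortion}, $A^n$ has definite space in the corresponding image of $J$.

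Cut $A^n$ at $0$ and apply $g$. Each half has definite space, with $G_1$ as one of its flanks. If $a\ge2$, follow the half $[0,x_1]$ for $q_n$ steps in total. It becomes $[-\tau,x_2]\ni0$, with flank $G_{q_n}$, which gives $(*_n)$. If $a=1$, follow the other half for $q_{n+1}\le2q_n$ steps. It becomes $A^{n+1}$, with flank $G_{q_{n+1}}$, which gives $(*_{n+1})$.
\end{proof}

Thus $h(I)\le C$ for the bridges not containing $0$, and point 3 of Lemma \ref{distortion} applies along each chain. Every bridge loses a definite fraction of its length to gaps within two levels. Since also $|A^{n+1}|\le C|\Gamma_a|\le CR_n$, we get the following.

\begin{cor}\label{decay}
There is $\theta<1$ such that the bridges of level $n+k$ fill at most a fraction $C\theta^k$ of any bridge of level $n$. Moreover $R_{n+k}\le C\theta^kR_n$.
\end{cor}

\subsection{The renormalized branch}
The map $F$ is $g$ followed by a diffeomorphism which is bounded in $C^3$ after rescaling. For large $n$,
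\begin{equation}\label{F}
F'\asymp\kappa x^{1/\ell-1},\qquad x|F''|+x^2|F'''|\le CF',\qquad SF\ge cx^{-2}.
\end{equation}
For the last inequality, the first iterate contributes at least $c/x^2$, and the others at least $-C\sum_i|A_i^n|^2/x^2$. Proposition \ref{gaps} also gives $\tau\le\kappa\le C$, $x_a\le C\tau$ and $1-F(1)\ge c$. Let $d(x)=x-F(x)$.

\begin{lem}\label{cascade}
We have $\tau\ge c\kappa^{\ell/(\ell-1)}$, and $x_j\ge c\tau$ for $j<a$. There is an interval $J$, possibly empty, which contains all but $C\log m_n$ of the points $x_j$, and $d(x_j)\ge cx_j$ at the remaining points with $j<a$. If $J\neq\emptyset$, then:
\begin{enumerate}
\item $J\subset(x_a,1)$ is centered at a point $x_*\asymp\tau$ with $d'(x_*)=0$, and $|J|\asymp\tau$.
\item On $J$ we have $d''\asymp1/\tau$, hence $d\asymp d(x_*)+(x-x_*)^2/\tau$.
\item The number $m$ of points $x_j$ in $J$ satisfies $d(x_*)\asymp\tau/m^2$. The $i$-th of them, counted from the nearer end, has $d(x_j)\asymp\tau/i^2$.
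\item $DF^k(x)\asymp d(x_{j+k})/d(x_j)$ for $x\in D_j$, as long as the orbit stays in $J$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bar x=\kappa^{\ell/(\ell-1)}$, so that $F(x)+\tau\asymp\bar x(x/\bar x)^{1/\ell}$. Using $F(x)<x$ at a small multiple of $\bar x$ gives $\tau\ge c\bar x$. Then $F(x_{a-1})\ge0$ gives $x_{a-1}\ge c(\tau/\kappa)^\ell\ge c\tau$.

For a large $C_1$, the orbit enters $I=[0,\min(1,C_1\bar x)]$ within $C\log m_n$ steps, and $F(x)\le x/2$ until then. At both ends of $I$ we have $d\ge c\bar x$. Let $x_*$ minimize $d$ on $I$, and fix a small $\epsilon_0$. If $d(x_*)\ge\epsilon_0\bar x$, the orbit crosses $I$ in boundedly many steps and we take $J=\emptyset$.

Otherwise $x_*$ is at distance at least $c\bar x$ from $\partial I$, and $\tau\asymp\bar x$. By (\ref{F}), $d'''\le-F'\cdot SF$. This is negative everywhere, and at most $-c/\tau^2$ near $x_*$. Hence, for $0<u\le c\tau$,
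$$0<d(x_*+u)\le d(x_*)+\tfrac12d''(x_*)u^2-cu^3/\tau^2 .$$
For small $\epsilon_0$ this forces $d''(x_*)\ge c/\tau$. Points 1 and 2 follow for a suitable $J$. Since $d'$ is concave, $d$ has no other local minimum, so $d\ge c\tau$ on $I\setminus J$. Point 3 follows by comparing the number of iterates with $\int dx/d(x)$. Point 4 holds because the $D_j$ are disjoint and $|F''/F'|\le C/\tau$ near $J$.
\end{proof}

\subsection{Asymptotics of the scaling ratio}
We use the following result, valid for $C^2$ maps which have the form $\psi_\pm(|x-z_\pm|^\ell)$ at the ends of the flat interval $U$.

\begin{theo}[\cite{P}, extending \cite{GJSTV}]\label{cited}
If $1<\ell\le2$ and the rotation number of $f$ is irrational, then $\dist(f^{q_n}(U),U)/\dist(f^{q_{n-2}}(U),U)\to0$.
\end{theo}

A smooth change of coordinate puts the inverse $f$ of $g_{T(\chi_0),\chi_0}$ in this class. The point $f^{q_n}(0)$ lies between $G_{q_{n+1}}$ and $G_{q_{n-1}}$. So the $\ell$-th power of the above ratio is at least $cR_{n+1}/R_{n-3}$. Hence, for $\ell\le2$, the sequence $m_n$ of this map is unbounded.

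Let $H_n=\sum_{i<q_n}h(A_i^n)$.

\begin{prop}\label{scaling}
\begin{enumerate}
\item For all $\ell>1$, $m_{n+1}\le Cm_n$.
\item If $\ell\le2$, then $m_n\ge cn$, $m_k\le Cm_n$ for $k\le n$, and $H_n\le Ce^{-cm_n}$.
\item If $\ell>2$, then $\tau_n,\kappa_n,\beta_n\asymp1$ for $n\le N$. For $n\le N+1$, adjacent atoms of $\Pa_n$ have ratio at most $C^n$, and $H_n\le C$. For every $\eta>0$, deleting at most $C_\eta$ terms from $H_n$ leaves a sum at most $\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mu_n=-\log\tau_n$ and $\nu_n=-\log\kappa_n$, so that $-C\le\nu_n\le\mu_n\le\frac\ell{\ell-1}\nu_n+C$. We have
\begin{equation}\label{rec}
\beta_{n+1}=e^{-E_n}\kappa_n\tau_n^{1/\ell-1}\tau_{n+1}^{1/\ell},\quad E_n=O(1),\qquad\log(\beta_n/\kappa_{n+1})=O(\log m_n).
\end{equation}
The first formula is $\beta_{n+1}=(F(x_a)+\tau)/\tau$. For the second, $\kappa_{n+1}=|B_a|/\tau$. The ratio $|B_j|/(x_j+\tau)$ changes by a bounded factor in each step, and also across the whole passage through $J$, by Lemma \ref{cascade}.

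Define $W_n=\nu_{n+1}+\nu_n-\frac{\ell-1}\ell\mu_n$. Then $\nu_{n+1}-C\le W_n\le\nu_{n+1}+\mu_n/\ell$. Since $\beta_n\le C\tau_n^{1/\ell}$, formula (\ref{rec}) gives $\mu_n/\ell\le\nu_{n+1}+C\log m_n$. Consequently $2+|W_n|\asymp m_{n+1}$. Moreover
\begin{equation}\label{W}
W_{n+1}-W_n=\frac{2-\ell}\ell\mu_{n+1}+\log\frac{\beta_{n+1}}{\kappa_{n+2}}+E_n .
\end{equation}
Point 1 follows.

\emph{Point 3.} Now $W_{n+1}\le(1-c)W_n+C$, so $\tau_n,\kappa_n,\beta_n\asymp1$. By Lemma \ref{cascade}, consecutive atoms of $\Pa_{n+1}$ in $A^n$ are comparable, and the two extreme ones are comparable to $A^n$. Bounded distortion transfers this to all long bridges, which gives the bound $C^n$.

By Corollary \ref{decay}, the bridges in $A^k\setminus A^{k+1}$ contribute at most $C\theta^{n-k}$ to $H_n$. So $H_n\le C$, and the levels $k<n-k_0$ contribute little when $k_0$ is large. In each of the last $k_0$ subdivisions, the pieces corresponding to $B_j$ with $\min(j,a-j)>j_0$ fill a fraction at most $C/j_0$. Apart from these, only a bounded number of bridges remain.

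\emph{Point 2.} Suppose that $n$ and $m_{n+1}$ are large. By point 1, so are $m_n$ and $m_{n-1}$. Let $k\in\{n,n+1\}$. At level $k-2$ the gap $G_{q_{k-1}}$ is $\Gamma_{a-1}$, and $|\Gamma_{a-1}|\ge c(x_{a-1}-x_a)\ge c\tau$. Thus $|G_{q_{k-1}}|\ge cR_{k-2}$. It follows that $A_1^k$, and then every $A^k_i$, has space $c\tau_{k-1}^{-1/\ell}$ between its adjacent gaps.

Apply point 3 of Lemma \ref{distortion} to the enlarged interval. The distortion on $A_1^k$ is then $1+o(1)$, so $F_k'=(1+o(1))\kappa_kx^{1/\ell-1}/\ell$. In particular $E_n=o(1)$.

At level $n+1$ both $\kappa$ and $\beta$ are small. Therefore $|B_1|$, $|\Gamma_1|$ and $|D_0|$ equal $\kappa\beta/\ell$, $\kappa$ and $1$ up to factors $1+o(1)$. The cross-ratio of $B_1$ in $D_1\cup D_0$ is $(1+o(1))\beta/\ell$. It is decreased by $F^{a-1}$, since $SF>0$. As $|\Gamma_a|\le\tau$, we get $\kappa_{n+2}\le(1+o(1))\beta_{n+1}/\ell$. By (\ref{W}),
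$$W_{n+1}\ge W_n+\tfrac12\log\ell .$$
Theorem \ref{cited} provides a fixed large level at which this argument starts, for all admissible $\chi$ and large $N$. It then continues by induction, which proves the first two claims.

They imply $\log(1/R_n)\le Cm_n^2$. Compare each $A^n_i$ with the adjacent gap on the side of $0$. This gives $H_n\le C\tau_{n-1}^{1/\ell}\log(1/R_n)\le Ce^{-cm_n}$.
\end{proof}

\section{The linearized equation}\label{linear}
Let $P$ be the set of endpoints of the atoms of $\Pa_{N+1}$. It contains $0$. For $\alpha:P\to\R$ and an interval $I$ with endpoints in $P$, let $\alpha_I$ be the affine function which agrees with $\alpha$ on $\partial I$, and let $\alpha[I]$ be its slope.

\begin{prop}\label{main}
Let $w$ be locally $C^{1,1}$ on $(0,1)$, with $|w|/|x|+|w'|+|x||w''|\le1$. Let $b\in\R$, and let $\alpha:P\to\R$ satisfy $\alpha(0)=0$, $\alpha(g(0^\pm))=b$ and
\begin{equation}\label{eq}
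\alpha(g(x))=g'(x)\big(\alpha(x)+w(x)\big)+b
\end{equation}
whenever $x\ne0$ and $g(x)$ belong to $P$. Then, for every $\epsilon>0$ and large $N$, all atoms satisfy $|\alpha[I]|\le C_\epsilon R_N^{-\epsilon}$.
\end{prop}

The proof occupies this section and the next. Iterating (\ref{eq}) along the periodic orbit of $0$ expresses $-b$ as an average of values of $g'w$. Hence $|b|\le C$, and $\alpha$ is uniformly bounded at each fixed level.

\subsection{One step of renormalization}
Define $\zeta_n=|\alpha[I_{n+1}]|$ for $n\le N$, and $\zeta_{N+1}=0$. Put
$$Y_n=\max_{I\in\Pa_n}|\alpha[I]|,\qquad y(I)=1+|\alpha[I]|+\sup_I\frac{|\alpha_I(x)|}{|x|},\qquad\NN_n=1+\sum_{i<q_n}h(A_i^n)\,y(A^n_i),$$
$$\X_n=\NN_n+|\alpha[A^n]|+\zeta_{n-1}+\tau_{n+1}\zeta_{n+1}.$$
The letter $\Lambda_n$ stands for any quantity of the form $m_n^C$.

Let $h(I)\le C$ and suppose that $g(I)$ has endpoints in $P$. Define $e_I$ by $\alpha_{gI}=g_*(\alpha_I+w-e_I)+b$. By (\ref{eq}) and (\ref{g}),
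\begin{equation}\label{e}
\alpha-\alpha_{gI}=g_*(\alpha-\alpha_I+e_I),\qquad e_I|_{\partial I}=0,\qquad|e_I''|\le Cy(I)h(I)/|I| .
\end{equation}
We iterate this along the long chain, using the $C^3$ bounds of Lemma \ref{distortion}. At the endpoints of the atoms of $\Pa_{n+1}$,
\begin{equation}\label{transport}
\alpha-\alpha_{A^n}=g^{q_n-i}_*(\alpha-\alpha_{A^n_i}+e_i),\qquad e_i|_{\partial A^n_i}=0,\qquad|e_i''|\le C\NN_n/|A^n_i| .
\end{equation}
Combine the case $i=1$ with (\ref{eq}) on $I_n$, and rescale $\alpha$ as a vector field to the coordinate of $F$. We obtain
\begin{equation}\label{Feq}
\alpha\circ F=F'\alpha+\varrho+V,\qquad|V|+x|V'|+x^2|V''|\le C\X_n(F+\tau),
\end{equation}
where $\varrho=\alpha(-\tau)$. Indeed, before rescaling,
$$V=\alpha[A^n](F-F(0))+(Dg^{q_n-1}\circ g)\big(g'w-\alpha[A^n_1](g-g(0))+e_1\circ g\big),$$
and $|\alpha[A_1^n]|\le C(1+\zeta_{n-1})$.

\begin{lem}\label{step}
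For large $n\le N$,
\begin{enumerate}
\item $\zeta_n\le\Lambda_n\X_n$,
\item $|\alpha[B^{n+1}]|\le C(\X_n+\zeta_{n+1})$,
\item $|\alpha[A^{n+1}]|\le\Lambda_n(\X_n+|\alpha[B^n]|)$,
\item $Y_{n+1}\le Y_n+\Lambda_n(\X_n+|\alpha[B^n]|+\zeta_{n+1})$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\X=\X_n$ and $\Lambda=\Lambda_n$. We know that $|\alpha(x_0)|\le\X$ and $|\alpha(x_a)|\le\X\tau$. By (\ref{Feq}), the quantities $|\alpha(x_j)|/(x_j+\tau)$ and $|\alpha(x_{j+1})|/(x_{j+1}+\tau)$ bound each other, up to a constant factor and an error $C(\X+|\varrho|/\tau)$. So the steps outside $J$ cost a factor $\Lambda$ altogether.

Inside $J$ we subtract the constant $k=V'(x_*)/d''(x_*)=O(\X\tau)$. It cancels the linear part of $V$:
\begin{equation}\label{channel}
\alpha(x_{j+1})-k=F'(x_j)(\alpha(x_j)-k)+\varrho+V(x_*)+O(\X d(x_j)).
\end{equation}
Let $\alpha^\sharp$ solve the recursion (\ref{Feq}) on the $x_j$ with $\alpha^\sharp(x_0)=\alpha(x_0)$ and with $\varrho$ replaced by $\varrho^\sharp=-V(x_*)$. If $J=\emptyset$, take $\varrho^\sharp=0$ and $m=1$. By (\ref{channel}) and point 4 of Lemma \ref{cascade}, $|\alpha^\sharp(x_a)|\le\Lambda\X\tau m$. On the other hand,
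$$\alpha(x_a)-\alpha^\sharp(x_a)=(\varrho-\varrho^\sharp)\sum_{j=1}^aDF^{a-j}(x_j),$$
and the sum is at least $cm^3$. Hence $|\varrho-\varrho^\sharp|\le\Lambda\X\tau/m^2$. As $|\varrho^\sharp|\le C\X\tau$, point 1 follows.

We now have $|\alpha(x_j)|\le\Lambda\X(x_j+\tau)$ outside $J$ and at the two ends of the passage through $J$. In (\ref{channel}) the whole inhomogeneous term is $O(\Lambda\X d(x_j))$. Iterating from the nearer end, the $i$-th point satisfies $|\alpha(x_j)-k|\le\Lambda\X\,i\,d(x_j)$. There $|F'-1|\le C/i$. So (\ref{channel}) gives $|\alpha[D_j]|\le\Lambda\X$. The same bound holds outside $J$ for $j<a$, because $|D_j|\ge cx_j$.

Outside $J$, (\ref{Feq}) gives $|\alpha[B_{j+1}]|\le C|\alpha[B_j]|+\Lambda\X$. Inside $J$, the computation (\ref{e}), applied to $F$ on $D_j$, gives
$$\alpha[B_{j+1}]-\alpha[D_{j+1}]=(1+O(h_j))\big(\alpha[B_j]-\alpha[D_j]\big)+O(\Lambda\X h_j),$$
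where $h_j=|D_j|/\tau$ and $\sum h_j\le C$. Hence $|\alpha[B_j]|\le\Lambda(\X+|\alpha[B_0]|)$ for all $j\le a$, which contains point 3. Since $|\Gamma_j|\ge c|D_j|$, the same bound holds for $\Gamma_j$ with $j<a$.

Point 2 is (\ref{Feq}) at $x_a$. The last gap has length $|\Gamma_a|\ge c\tau$, and the values of $\alpha$ at its ends are controlled by points 1--3. We have bounded the slopes of all atoms of $\Pa_{n+1}$ in $A^n$. By (\ref{transport}), the slope of an atom in $A^n_i$ differs from $\alpha[A^n_i]$ by at most $C$ times this bound plus $C\NN_n$. This is point 4.
\end{proof}

\subsection{Degenerate geometry}
\begin{proof}[Proof of Proposition \ref{main} for $\ell\le2$]
Fix a large level $n_0$ and let $\X_n^*=\max_{n_0\le k\le n}\X_k$. By Lemma \ref{step} and Proposition \ref{scaling},
$$Y_n+\zeta_n\le\Lambda_n\X_n^*,\qquad|\alpha[A^n]|+\zeta_{n-1}\le\Lambda_n\X^*_{n-1},$$
up to constants coming from the first levels. The long bridges other than $A^n$ lie at distance at least $cR_n$ from $0$. So $y(A^n_i)\le C(1+Y_n+\zeta_n)$, and $\NN_n\le1+Ce^{-cm_n}\Lambda_n\X_n^*$. Also $\tau_{n+1}\zeta_{n+1}\le Ce^{-m_{n+1}}\Lambda_{n+1}\X_{n+1}$. Absorbing the term $\NN_n$, we find
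$$\X^*_n\le m_n^C\X^*_{n-1}+e^{-cm_{n+1}}\X_{n+1}^*,$$
and the last term is absent for $n=N$. Downward induction from $N$ gives $\X_n^*\le2m_n^C\X^*_{n-1}$ for all large $n$. Hence $Y_{N+1}\le Cm_N^{CN}$. Since $\log(1/R_N)\ge c\max(N^2,m_N)$, this is at most $C_\epsilon R_N^{-\epsilon}$.
\end{proof}

\subsection{Bounded geometry}
From now until the end of Section \ref{energy}, $\ell>2$. Put $\hat R_n=\min\{R_k:k\le\min(n,N)\}$, so that $\hat R_n\asymp R_n$ for $n\le N$. Given a small $\gamma>0$, let
$$Z=1+\max_{x\in P\setminus\{0\}}\frac{|\alpha(x)|}{|x|^{1-\gamma}} .$$

\begin{lem}\label{YZ}
For $n\le N+1$, $Y_n\le C_\gamma Z\hat R_n^{-\gamma}$.
\end{lem}
\begin{proof}
We have $\Lambda_n\le C$, and $\zeta_{n-1},\zeta_n,\zeta_{n+1},|\alpha[A^n]|$ are at most $CZR_n^{-\gamma}$. For each long bridge $I\ne A^n$ we also have $h(I)|\alpha[I]|\le CZR_n^{-\gamma}$. Use this for the $C_\eta$ exceptional terms of $H_n$, and use $|\alpha[I]|\le Y_n$ for the others. We get $\NN_n\le\eta Y_n+C_\eta ZR_n^{-\gamma}$. By Lemma \ref{step},
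$$Y_{n+1}\le(1+C\eta)Y_n+C_\eta ZR_n^{-\gamma}.$$
Choose $\eta$ with $(1+C\eta)\theta^\gamma<1$ and apply Corollary \ref{decay}.
\end{proof}

The \emph{level} of an atom of $\Pa_{N+1}$ is the first $n$ with $I\in\Pa_n$. At each fixed level $y(I)$ is uniformly bounded. So Lemma \ref{YZ} implies that, for every $\eta>0$, the atoms of level $n$ satisfy
\begin{equation}\label{K}
y(I)\le K\hat R_n^{-2\gamma},\qquad\text{where }K=\eta Z+C_\eta .
\end{equation}
It remains to bound $Z$.

\section{The energy of vector fields}\label{energy}
We extend $\alpha$ to the circle by iterating (\ref{eq}), and we estimate the energy lost in one iteration. Fix $p>2\ell$, and let $p'$ be the conjugate exponent.

\subsection{The energy inequality}
For vector fields in $H^{3/2}$ of the circle define
$$E(\alpha,\tilde\alpha)=\iint\frac{(\alpha'(x)-\alpha'(y))(\tilde\alpha'(x)-\tilde\alpha'(y))}{\pi^{-2}\sin^2\pi(x-y)}\,dx\,dy,\qquad E(\alpha)=E(\alpha,\alpha).$$
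Let $E_\R$ be the same form on the line, with denominator $(x-y)^2$. Up to a constant factor, $E$ pairs $\tilde\alpha''$ with the Hilbert transform of $\alpha'$. Hence
\begin{equation}\label{pairing}
|E(\alpha,\tilde\alpha)|\le C\|\alpha'\|_p\|\tilde\alpha''\|_{p'},
\end{equation}
and likewise for $p=2$ and on the line. The following hold up to errors $C\|\alpha\|_{H^1}\|\tilde\alpha\|_{H^1}$.
\begin{itemize}
\item[(a)] $E$ vanishes when the supports are at a definite distance.
\item[(b)] $E=E_\R$ for fields supported in a short arc.
\item[(c)] $E$ is invariant under $C^3$ diffeomorphisms $\phi$.
\end{itemize}
For (c), write $(\phi_*\alpha)'\circ\phi=\alpha'+(\phi''/\phi')\alpha$. The change of variables alters the kernel by a bounded function. The second term is in $H^1$ and is handled by (\ref{pairing}) with $p=2$.

Since $\ell>2$, we can write $g(\pm y)=\phi_\pm(\pm y^{1/\ell})$ for small $y>0$, where $\phi_\pm$ are local diffeomorphisms at $0$ with bounded $C^3$ norm. Indeed, if $\tilde\chi$ is a $C^3$ diffeomorphism fixing $0$, then so is $\tilde\chi(z^\ell)^{1/\ell}$ for $z\ge0$.

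Fix a small $\delta>0$ and two cut-off functions with values in $[0,1]$. The first, $\omega$, equals $1$ near $0$ and is supported in $|y|\le\delta^\ell$. The second, $\tilde\omega$, equals $1$ on $|z|\le\delta$ and is supported in $|z|\le2\delta$. For $\alpha\in H^{3/2}$ with $\alpha(0)=0$, define $u_\pm$, $v_\pm$ and $\tilde\alpha_\pm$ by
$$(\omega\alpha)(\pm e^\xi)=\pm e^\xi u_\pm(\xi),\qquad v_\pm(\xi)=\frac{u_\pm(\ell\xi)}\ell,$$
$$\tilde\alpha_\pm(z)=\begin{cases}z\,v_\pm(\log|z|)&\text{if }\pm z>0,\\ z\,(\mathsf k*v_\pm)(\log|z|)&\text{if }\pm z<0,\end{cases}\qquad\mathsf k(\xi)=\frac1{2\pi\cosh(\xi/2)} .$$
Then put
$$\G\alpha=\G_0\alpha+g_*((1-\omega)\alpha),\qquad\G_0\alpha=\sum_\pm(\phi_\pm)_*(\tilde\omega\tilde\alpha_\pm),\qquad Q(\alpha)=\sum_\pm\|u_\pm'\|^2_{H^{-1/2}(\R)} .$$
Outside $G_1$ we have $\G\alpha=g_*\alpha$. Inside $G_1$, the field $\G\alpha$ is supported in two collars of width $O(\delta)$.

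\begin{prop}\label{ineq}
$E(\G\alpha)\le E(\alpha)-cQ(\alpha)+C_\delta\|\alpha'\|_p^2$.
\end{prop}
\begin{proof}
By density we may take $\alpha$ smooth and zero near $0$. We have $|v_\pm(\xi)|\le Ce^{-\ell\xi/p}\|\alpha'\|_p$ and $\ell/p<1/2$. With H\"older's inequality, this bounds the $H^1$ norms of $\G\alpha$ and $\G_0\alpha$ by $C\|\alpha'\|_p$. Call an error \emph{small} if it is $O(\|\alpha'\|_p^2)$.

Let $\alpha^1=(1-\omega)\alpha$. Near the support of $\alpha^1$, $g$ agrees with a circle diffeomorphism. By (a) and (c), $E(\G\alpha+\G_0\alpha,g_*\alpha^1)$ and $E(\alpha+\omega\alpha,\alpha^1)$ differ by a small error. So $E(\G\alpha)-E(\alpha)$ equals $E(\G_0\alpha)-E(\omega\alpha)$ up to a small error.

The tail $\beta^\pm=(1-\tilde\omega)\tilde\alpha_\pm$ lives in $|z|\ge\delta$, where $|(\beta^\pm)''|\le C|z|^{-3/2}\|\alpha'\|_p$. By (\ref{pairing}),
$$E_\R(\tilde\omega\tilde\alpha_\pm)-E_\R(\tilde\alpha_\pm)=-2E_\R(\tilde\omega\tilde\alpha_\pm,\beta^\pm)-E_\R(\beta^\pm)\le C\|\alpha'\|^2_p .$$
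By (a)--(c), it remains to show that $\sum_\pm E_\R(\tilde\alpha_\pm)\le E_\R(\omega\alpha)-cQ(\alpha)$.

By Douglas' formula, $E_\R(\omega\alpha)$ is $2\pi$ times the Dirichlet integral of the harmonic extension of $(\omega\alpha)'$ to the half-plane. In logarithmic coordinates this is a strip of height $\pi$, with boundary values $u_\pm+u_\pm'$. Taking Fourier transforms,
$$E_\R(\omega\alpha)=\int t(1+t^2)\Big[\coth(\pi t)\big(|\hat u_+|^2+|\hat u_-|^2\big)-\frac{2\operatorname{Re}\hat u_+\overline{\hat u_-}}{\sinh\pi t}\Big]dt .$$
Hence
$$E_\R(\omega\alpha)\ge\sum_\pm\int t(1+t^2)\tanh(\pi t/2)\,|\hat u_\pm|^2dt .$$
Apply the exact formula to $\tilde\alpha_\pm$, using $\hat{\mathsf k}(t)=1/\cosh\pi t$:
$$E_\R(\tilde\alpha_\pm)=\int t(1+t^2)\tanh(\pi t)|\hat v_\pm|^2dt=\int t(\ell^{-2}+t^2)\tanh(\pi\ell t)|\hat u_\pm|^2dt .$$
Lemma \ref{symbol} in the Appendix concludes the proof.
\end{proof}

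\subsection{Extension to the circle}
The two atoms of $\Pa_{N+1}$ adjacent to $0$ have length comparable to $R_N$. All the others have $h\le C$. Cutting off $w$ inside these two atoms does not affect (\ref{eq}), and changes the bound on $w$ by a constant factor. So we may assume that $w=0$ near $0$ and
\begin{equation}\label{w}
\|w''\|_{p'}\le CR_N^{-1/p}.
\end{equation}
Let $\bar\alpha$ be the extension of $\alpha$ which is affine on each atom. Let $\alpha_0$ be a $C^1$ extension which is affine on $G_1,\dots,G_q$ and cubic on the other atoms, with slope $O(Y_{N+1})$. Define
$$\alpha_{k+1}=\G(\alpha_k+w)+b,\qquad0\le k<Mq,\qquad M=\lceil R_N^{-3\gamma}\rceil .$$
By (\ref{eq}), every $\alpha_k$ extends $\alpha$.

An atom $I$ contributes to $E(\alpha_0)$ at most $CY_{N+1}^2\log(2+|I|/|I'|)$, where $I'$ is its shorter neighbor. By Proposition \ref{scaling} and Lemma \ref{YZ},
\begin{equation}\label{E0}
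E(\alpha_0)\le CNqZ^2R_N^{-2\gamma}.
\end{equation}

To control the $\alpha_k$ we use a weight $\sigma$. On the bridges of $\Pa_{N+1}$ put $\sigma=\hat R_N$. If $x=g^{i-1}(z)$ lies in a gap $G_i$ of level $n$, put
$$\sigma(x)=\max\big\{\hat R_N,\ \min\big(\hat R_n,\dist(z,\partial G_1)^\ell\big)\big\}.$$
Observe that $\sigma\circ g\le\sigma$.

\begin{lem}\label{tail}
There is $c_0>0$ such that, for all $\varrho\le1$,
$$\frac1\varrho\int_{|x|\le\varrho}\sigma^{-c_0}dx\le C\max(\varrho,R_N)^{-c_0}.$$
\end{lem}
\begin{proof}
For $\varrho\le R_N$ this is clear. Let $\varrho\asymp R_k$ and $k\le m\le N$, and suppose that $|x|\le\varrho$ and $\sigma(x)\le R_m$. Then either $x$ lies in a bridge of level $m-C$, or $x=g^{i-1}(z)$ with $z$ within $CR_m^{1/\ell}$ of an endpoint of $G_1$.

In the second case, that endpoint belongs to $A_1^{m'}$ for some $m'\in\{m-1,m\}$, and $|A_1^{m'}|\asymp R_m^{1/\ell}$. If $i\le q_{m'}$, bounded distortion puts $x$ within $C|A_i^{m'}|$ of $A_i^{m'}$. If $i>q_{m'}$, then $x$ lies in a bridge of level $m'-1$.

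All these bridges lie in $|x|\le C\varrho$. By Corollary \ref{decay}, the set of such $x$ has measure at most $C\theta^{m-k}\varrho$. Since $R_m/R_k\ge c^{m-k}$, the lemma follows.
\end{proof}

\begin{lem}\label{extension}
For $\gamma$ and $\delta$ small enough and $N$ large, $|\alpha_k'|\le CK\sigma^{-8\gamma}$ for all $k\le Mq$. Here $K$ is given by (\ref{K}), and $C$ does not depend on $\eta$.
\end{lem}
\begin{proof}
Let $\psi_k=\alpha_k-\bar\alpha$, which vanishes on $P$. Let $\|\psi_k\|_x$ be its hyperbolic length at $x$, taken in the atom containing $x$. Below, $o(1)$ refers to $\gamma,\delta\to0$ and $N\to\infty$.

\emph{Transport.} Outside $G_1$,
$$\psi_{k+1}=g_*\psi_k+e,\qquad e=g_*(\bar\alpha+w)+b-\bar\alpha .$$
The map $g$ sends each atom onto an atom, except for two atoms near $0$ whose union is sent onto $A_1^{N+1}$. That inclusion decreases hyperbolic lengths. For $x$ in an atom $I$,
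$$\|e\|_{g(x)}+|e'(g(x))|\le C\min(1,h(I))K\sigma(x)^{-2\gamma}.$$
This is (\ref{e}), or a direct consequence of (\ref{g}) for the exceptional atoms and those adjacent to $0$. Also $\|\psi_0\|_x+|\psi'_0(x)|\le CK\sigma(x)^{-2\gamma}$.

Follow a point $x$ backwards from time $k$, until it reaches $G_1$ or the time reaches $0$. It goes around the chain of bridges at most $M+1$ times, and then visits each gap at most once. Each turn around the bridges contributes at most $C$ to $\sum\min(1,h(I))$. The gaps of level at most $n$ contribute at most $C(1+n)$. So along this orbit
\begin{equation}\label{sum}
\sum\min(1,h(I))\le C\sigma(x)^{-3\gamma}.
\end{equation}

By point 1 of Lemma \ref{distortion}, hyperbolic lengths grow along the orbit by a factor at most $\exp(C+CM\theta^N)$. For small $\gamma$ we have $M\theta^N\to0$. If the orbit starts in a collar of $G_1$, the factor is even $1+o(1)$. Indeed, in the gaps of level at most $n$ the orbit stays near the boundary when $\delta$ is small, and the later gaps have total length at most $C\theta^n$.

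Put $K_k=\max_{j\le k}\sup_{x\in G_1}\sigma(x)^{5\gamma}\|\psi_j\|_x$. Then $K_0=0$, and we have shown that for all $x$
\begin{equation}\label{everywhere}
\sigma(x)^{5\gamma}\|\psi_k\|_x\le(1+o(1))K_k+CK .
\end{equation}

\emph{Collars.} Let $v_\pm$ be associated with $\alpha_k+w$, and let $y=\pm e^{\ell\xi}$. Since $0\in P$, we have $|\psi_k(y)|/|y|\le\|\psi_k\|_y$. By (\ref{K}) and (\ref{everywhere}),
$$|v_\pm(\xi)|\le\ell^{-1}\big((1+o(1))K_k+CK\big)\sigma(y)^{-5\gamma}.$$
At $x=\phi_\pm(z)\in G_1$ we have
$$\|\psi_{k+1}\|_x\le(1+o(1))|\mathsf k*v_\pm|(\log|z|),\qquad\sigma(x)\asymp\max(R_N,|z|^\ell).$$
The kernel $\mathsf k$ is a probability density with exponential tails. By Lemma \ref{tail}, for a small fixed $c_1>0$, the corresponding average of $(\sigma(x)/\sigma(y))^{c_1}$ is at most $C$. By Jensen's inequality, the average of $(\sigma(x)/\sigma(y))^{5\gamma}$ is at most $C^{5\gamma/c_1}=1+o(1)$.

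Hence $K_{k+1}\le\max\big(K_k,\frac{1+o(1)}\ell K_k+CK\big)$. So $K_k\le CK$, and $\|\psi_k\|_x\le CK\sigma(x)^{-5\gamma}$ everywhere.

\emph{Derivatives.} Since $|\mathsf k'|\le\mathsf k$, we also have $|\psi_k'|\le CK\sigma^{-5\gamma}$ on $G_1$. Elsewhere,
$$\psi_{k+1}'\circ g=\psi_k'+(g''/g')\psi_k+e'\circ g,\qquad|(g''/g')\psi_k|(x)\le C\min(1,h(I))\|\psi_k\|_x .$$
Sum this along the orbit and use (\ref{sum}). Together with (\ref{K}) this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{main} for $\ell>2$}
Choose $p>\max(2\ell,2/\epsilon)$. Then fix $\gamma<\min(\epsilon/2,c_0/8p)$ and $\delta$ as in Lemma \ref{extension}. By Lemmas \ref{tail} and \ref{extension}, $\|\alpha_k'\|_p\le CK$. Proposition \ref{ineq}, (\ref{pairing}) and (\ref{w}) give
$$E(\alpha_{k+1})\le E(\alpha_k)-cQ(\alpha_k+w)+CK^2+CKR_N^{-1/p}.$$
Sum over $k<Mq$, and use $E\ge0$ and (\ref{E0}). For some $k$,
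\begin{equation}\label{Q}
Q:=Q(\alpha_k+w)\le CK^2+CKR_N^{-1/p}+CNR_N^\gamma Z^2 .
\end{equation}

Let $u=u_\pm$ be associated with $\alpha_k+w$. Separating low and high frequencies, write $u=u_1+u_2$ with $\|u_1'\|^2_2+\|u_2\|^2_{H^{1/2}}\le CQ$. Since $u=0$ on $[0,1]$, there is a point of $[0,1]$ where $|u_1|\le CQ^{1/2}$. On a unit interval containing $\xi$ we therefore have
$$\|u\|_{L^{30}}\le C(1+|\xi|)Q^{1/2},\qquad\|u\|_{H^1}\le CKe^{8\gamma|\xi|}.$$
The second bound comes from Lemmas \ref{tail} and \ref{extension}. The inequality $\|u\|_\infty\le C\|u\|_{L^{30}}^{15/16}\|u\|_{H^1}^{1/16}$ now gives $|u(\xi)|\le C(Q^{1/2}+K)e^{\gamma|\xi|}$. Where $\omega\neq1$ we simply use $|\alpha_k|\le CK$. Thus
$$Z\le C(Q^{1/2}+K).$$
Recall that $K=\eta Z+C_\eta$, and that no other constant depends on $\eta$. Take $\eta$ small and then $N$ large. By (\ref{Q}), $Z\le CR_N^{-1/p}$. Lemma \ref{YZ} gives $Y_{N+1}\le CR_N^{-\epsilon}$.\qed

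\section{The manifold structure of the classes}
In this section we pass from the linear estimate to Theorems A and B.

\subsection{Derivatives of the approximations}
\begin{prop}\label{approx}
Let $\chi_\lambda$, $|\lambda|\le\delta$, be a smooth family of admissible diffeomorphisms with
$$|\partial_\lambda^i\partial_y^j\chi_\lambda|\le C_{ij}\delta^{-\max(i+j-3,0)} .$$
Let $A>0$, $0<\epsilon<1$ and $m\ge1$. For small $\delta$ there is a smooth function $\tilde T$ with
$$|T(\chi_\lambda)-\tilde T(\lambda)|\le C\delta^A,\qquad|\tilde T^{(m)}|\le C\delta^{-m(1+\epsilon)} .$$
The constants depend on the family only through the $C_{ij}$.
\end{prop}
\begin{proof}
We take $\tilde T(\lambda)=T_N(\chi_\lambda)$ for a suitable $N$. Let $\varrho_N(\lambda)$ be the value of $R_N$ at $t=T_N(\chi_\lambda)$.

\emph{Derivatives.} Fix $\lambda_0$, and let $\Lambda=C\varrho_N(\lambda_0)^{-\epsilon'}\ge1$ be the bound in Proposition \ref{main}. Let $\Phi_\lambda$ map each atom of $\Pa_{N+1}$ at $\lambda_0$ affinely onto the corresponding atom at $\lambda$. Put $z=\log\Phi_\lambda'$, and denote $\lambda$-derivatives at $\lambda_0$ by upper indices. We claim that
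\begin{equation}\label{z}
\|z^{(j)}\|_\infty\le C_j\Lambda^{2j-1}\delta^{1-j}.
\end{equation}
Assume this for $j<m$, and let $L=\Lambda^{2m-2}\delta^{1-m}$. Call a function $G$ \emph{controlled} if $|G|+|x||G'|\le CL$.

Since $\int e^z=1$, we have $\int z^{(m)}=O(L)$. Choose $\bar z=O(L)$ such that $z^{(m)}-\bar z1_{G_1^c}$ has integral zero, and let $\alpha$ be its primitive with $\alpha(0)=0$. As $z=0$ on $G_1$, $\alpha$ takes the same value $b$ at the two ends of $G_1$.

Regard $\log g_\lambda'(y)$ as a function of $\lambda$ and $\xi=\log(y/(1-y))$. Its derivatives of total order $k\ge1$ are $O(\delta^{-\max(k-2,0)})$. At $y=\Phi_\lambda(x)$,
$$\xi=\log\int_0^xe^z-\log\int_x^1e^z .$$
So $\xi^{(j)}$ equals $\frac1x\int_0^xz^{(j)}-\frac1{1-x}\int_x^1z^{(j)}$ plus a polynomial in averages, over $[0,x]$ and $[x,1]$, of products of lower derivatives. Applying $|x|\,d/dx$ to such an average preserves its bound up to a constant.

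Let $\Psi=\log g_\lambda'\circ\Phi_\lambda-\log g'$. In the chain rule for $\Psi^{(m)}$, consider a term with $l$ direct $\lambda$-derivatives and $k$ factors $\xi^{(j)}$, where $2l+k\ge2$. This term and its image under $|x|\,d/dx$ are at most $C\delta^{1-l-k}\Lambda^{2(m-l)-k}\delta^{k-(m-l)}\le CL$. The only other term is linear in $\xi^{(m)}$. Therefore
$$\Psi^{(m)}=(g''/g')\alpha+G,\qquad G\text{ controlled}.$$

If $I$ and $g(I)$ are atoms, then
$$z(gI)=z(I)+\log\int_Ie^\Psi d\mu_I,\qquad d\mu_I=g'dx/|gI| .$$
Differentiate $m$ times. Besides $\int\Psi^{(m)}d\mu_I$ there appear cumulants of order at least two of the lower $\Psi^{(j)}$. These are bounded by products of oscillations on $I$, so they are $O(L\min(1,h(I)))$. The constant $\bar z$ enters only for $I=G_1$, where $h\ge1$. For the two atoms whose union is mapped onto $A_1^{N+1}$, we add the two relations. Passing to the union costs $O(L)$ times the shorter image length, and we charge this to $A^{N+1}$, where $h=\infty$.

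An error $O(L\min(1,h(I)))$ is the $\mu_I$-average of a controlled bump function supported in $I$. Add these bumps to $G$, multiply each relation by $|gI|$, and sum over the atoms in $[0,x]$. For $x$ and $g(x)$ in $P$ we get
$$\alpha(g(x))=b+g'(x)\alpha(x)+\int_0^xGg' .$$
Summing over all atoms shows that $\int_0^1Gg'=0$. Hence $w=\frac1{g'}\int_0^xGg'$ satisfies the hypothesis of Proposition \ref{main}, up to the factor $CL$. That proposition gives (\ref{z}) for $j=m$. Since $T_N$ and $\varrho_N$ are positions of points of $P$,
\begin{equation}\label{TN}
|T_N^{(m)}|\le C\Lambda^{2m}\delta^{1-m},\qquad|(\log\varrho_N)'|\le C\Lambda .
\end{equation}

\emph{Choice of $N$.} Let $N$ be even; the odd case is symmetric. Then $T_{N+1}<T<T_N$. Lowering $t$ from $T_N$ by more than $\varrho_N$ makes $R_N$ negative, and then the rotation number is at most $p_N/q_N$. So $|T-T_N|\le\varrho_N$.

The quantity $R_{N-1}$ decreases with $t$. Its value at $T_{N+1}$ is thus at least its value at $T_N$, which is at least $c\varrho_N$. Point 1 of Proposition \ref{scaling}, applied at $T_{N+1}$, gives $\varrho_{N+1}\ge c\varrho_N^C$.

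Take the first large $N$ with $\varrho_N(0)\le\delta^A$. Then $\varrho_N(0)\ge\delta^{CA}$, and $N\to\infty$ as $\delta\to0$. For small $\epsilon'$ we have $\Lambda\le C\delta^{-\epsilon/2}$ as long as $\varrho_N(\lambda)\asymp\varrho_N(0)$. By (\ref{TN}) this persists for $|\lambda|\le\delta$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem A}
\begin{theo}\label{manifold}
Let $\ell>1$ and $r\ge3$. In any $C^r$ family of Cherry maps, and in the spaces $\mathscr N^r$ and $\mathscr L^r$, the maps with a given irrational rotation number are locally the zero set of a function $\Theta$ which is $C^s$ for all $s<r$. In $\mathscr N^r$ and $\mathscr L^r$, $D\Theta\ne0$ on this set.
\end{theo}
\begin{proof}
By Lemma \ref{normal} we may work with a $C^r$ family of normal forms. Put $\Theta=t-T(\chi)$, and restrict the parameter to a line with unit speed.

Extend $\chi_\lambda(y)$ slightly and mollify it in $(\lambda,y)$ at scale $\delta$, using a kernel whose moments of order $1,\dots,[r]$ vanish. Restore the boundary values by adding an affine function of $y$. The new family satisfies the hypothesis of Proposition \ref{approx}, and it differs from the old one by $O(\delta^r)$. By Lemma \ref{monotone}, $T$ changes by $O(\delta^r)$.

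Take $A=r$. The $m$-th finite difference with step $u$, where $m|u|\le\delta$, then satisfies
$$|\Delta_u^mT|\le C\delta^r+C|u|^m\delta^{-m(1+\epsilon)}.$$
Choosing $\delta$ to balance the two terms gives $|\Delta^m_uT|\le C|u|^s$ with $s=r/(1+\epsilon+r/m)$. This exponent is arbitrarily close to $r$, and the constant is locally uniform over all lines.

For non-integer $s<m$, such a bound characterizes bounded $C^s$ functions in finite dimensions. So $T$ is uniformly $C^s$ on the slices of any fixed dimension. Its directional derivatives up to order $[s]$ are therefore multilinear, bounded and H\"older continuous in norm. Hence $T$ is $C^s$ in the Fr\'echet sense.

In $\mathscr N^r$ we have $\partial\Theta/\partial t=1$. In $\mathscr L^r$, replace $x_2$ by $x_2-\epsilon$. This lowers $f$ weakly everywhere, and by at least $c\epsilon$ on compact parts of $[x_1,0)$. So the inverse map is raised weakly everywhere, and by at least $c\epsilon$ on an interval containing two gaps. The proof of point 2 of Lemma \ref{monotone} applies in these coordinates. Since the conjugacy to normal form is bi-Lipschitz, we get $\Theta\ge c\epsilon$. Hence $D\Theta\ne0$.
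\end{proof}

\subsection{Proof of Theorem B}\label{sharp}
Suppose that the graph of $T$ is a $C^s$ manifold, with $s>r$. Since $T$ is $C^1$, it is then $C^s$. We may take $s$ non-integer, and we fix $r<r'<s$. Let $\chi$ be $C^\infty$, let $g=g_{T(\chi),\chi}$, and let $\Omega$ be the complement of the gaps of $g$. Letting $N\to\infty$ shows that Proposition \ref{gaps} and Corollary \ref{decay} hold for $g$.

Perturbations of $\chi$ supported outside $\Omega$ do not change $T$. Together with Lemma \ref{monotone}, this shows that $DT(\chi)v=-\int v\,d\mu$, where $\mu$ is a finite positive measure on $\Omega$ which charges every open interval meeting $\Omega$.

Take small open intervals $J_0\Subset J_1\Subset J_2\Subset J_3$, where $J_0$ meets $\Omega$ and $\overline{J_3}$ is disjoint from $0$, $\overline{G_1}$ and $g(\overline{J_3})$. Let $\Phi_\lambda$ be a smooth flow supported in $J_3$ which, for small $\lambda$, translates $J_2$ by $\lambda$. Then $\Phi_\lambda\circ g\circ\Phi_\lambda^{-1}$ is a normal form $g_{T(\chi),\chi_\lambda}$, and $\chi_\lambda$ is a smooth curve.

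For small $\delta$, choose a smooth $v\ge0$, compactly supported in $J_2\setminus\Omega$ and at a fixed distance from $\partial J_2$, with $\|v\|_{C^j}\le C_j\delta^{r'-j}$. We require $v=\delta^{r'}$ at the points of $J_1$ with $\dist(x,\Omega)\ge\delta$. For $|\eta|\le1$, the function
$$\lambda\mapsto T(\chi_\lambda+\eta v)-T(\chi)$$
is uniformly $C^s$, is $O(\delta^{r'})$, and vanishes at $\lambda=0$. By interpolation its derivative is $O(\delta^{r'-r'/s})$. So for $|\lambda|\le C\delta$ it is $O(\delta^{r'+\epsilon_1})$, with $\epsilon_1=1-r'/s>0$. Conjugating back by the bi-Lipschitz map $\Phi_\lambda$, the same bound holds for
$$\Xi(\eta)=T\big(\chi+\eta v(\cdot+\lambda)\big)-T(\chi).$$

Apply Proposition \ref{approx} to this family, with parameter $\eta\delta^{r'-2}$. The $m$-th $\eta$-derivative of $\tilde T$ is $O(\delta^{m(r'-3-\epsilon)})$. As $r'>3$, for any $A$ the function $\Xi$ is within $C\delta^A$ of a polynomial of bounded degree on $[-1,1]$. Also $\Xi''$ is bounded. Hence $|\Xi'(0)|\le C\sup|\Xi|+C\delta^{A/2}$. Taking $A$ large,
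\begin{equation}\label{last}
\int v(x+\lambda)\,d\mu(x)\le C\delta^{r'+\epsilon_1}\qquad\text{for }|\lambda|\le C\delta .
\end{equation}

Let $\Omega_\delta$ be the set of $x\in\Omega\cap J_0$ such that $\dist(x+\lambda,\Omega)\ge\delta$ for a set of $\lambda\in[-C\delta,C\delta]$ of measure at least $\delta$. Integrating (\ref{last}) in $\lambda$ gives $\mu(\Omega_\delta)\le C\delta^{\epsilon_1}$. So $\mu$-almost no point belongs to $\Omega_\delta$ for infinitely many dyadic $\delta$. By Proposition \ref{gaps}, every point of $\Omega\cap J_0$ does. This contradicts $\mu(J_0)>0$.\qed

\section{Appendix: a technical lemma}
\begin{lem}\label{symbol}
If $\ell>2$, then for all $t>0$
$$(1+t^2)\tanh\frac{\pi t}2-(\ell^{-2}+t^2)\tanh\pi\ell t\ \ge\ \frac{ct}{1+t}.$$
\end{lem}
\begin{proof}
The left side is asymptotic to $\pi(\frac12-\frac1\ell)t$ at $0$, and tends to $1-\ell^{-2}$ at infinity. So it suffices to show that it is positive.

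The function $(1+u^{-2})\tanh\pi u$ is decreasing, because $\sinh2\pi u>\pi u(1+u^2)$. Taking $u=\ell t$ reduces the claim to $\ell=2$. There,
$$\frac{\tanh2\pi t}{\tanh(\pi t/2)}=1+\frac{1+2\cosh\pi t}{\cosh2\pi t}\le1+\frac3{\cosh\pi t}<1+\frac3{1+4t^2}=\frac{1+t^2}{\frac14+t^2}.\qedhere$$
\end{proof}

\end{document}
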